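# Exact stripes in a diffuse-interface antiferromagnet: arbitrary interface width, incommensurate boxes, and exponents down to $d+7/4$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $d\ge2$, $s=p-d>1$ and $K(z)=(1+\|z\|_1)^{-p}$. For $u\in H^1(\mathbb R^d/L\mathbb Z^d;[0,1])$ set

$$\mathcal F(u)=\frac{3J}{L^d}\int_{[0,L)^d}\Big(\varepsilon\|\nabla u\|_1^2+\frac{u^2(1-u)^2}{\varepsilon}\Big)dx-\frac1{L^d}\int_{\mathbb R^d}\int_{[0,L)^d}|u(x+z)-u(x)|^2K(z)\,dx\,dz .$$

Let $J_c=\int|z_1|K$. Call $L$ *commensurate* if it minimizes, over all $L>0$, the least energy of one-dimensional $L$-periodic functions. These lengths are the multiples of the optimal periods.

**Known results.** Daneri, Kerschbaum and Runa [DKR] proved that minimizers are one-dimensional and periodic when $p\ge d+2$, $L$ is commensurate, and $\varepsilon$ and $J_c-J$ are small depending on $L$. Daneri and Runa [DR2] made the smallness independent of the commensurate length $L$. To my knowledge, this is the best previous result for $\mathcal F$. Incommensurate boxes and uniqueness of the optimal period are left open in [DKR].

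For the sharp-interface limit $\varepsilon=0$, stripes are optimal for $p\ge d+2$ [DR1, DR3], following the lattice result [GS] for $p>2d$. Kerschbaum [Ke] obtained, by compactness, an unspecified interval of exponents below $d+2$. Reggiani [Re] recently proved optimality of lamellae for the sharp-interface Ohta–Kawasaki and Yukawa energies on compatible domains.

**New results.** For fixed $\varepsilon$, the critical coupling turns out to be

$$J_*(\varepsilon)=\sup_U\frac{\int_{\mathbb R^d}\int_{\mathbb R}|U(x+z_1)-U(x)|^2K(z)\,dx\,dz}{3\int_{\mathbb R}(\varepsilon U'^2+U^2(1-U)^2/\varepsilon)\,dx},$$

where $U$ runs over nondecreasing transitions from $0$ to $1$.

**Theorem.** Let $p\ge d+\frac74$ and let $\bar\varepsilon>0$ be arbitrary.

**(a)** We have $0<J_*(\varepsilon)<J_c$, and $J_*(\varepsilon)\to J_c$ as $\varepsilon\to0$. For $J\ge J_*(\varepsilon)$ the only minimizers are $0$ and $1$.

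There are $\tau_0,C_0>0$, depending only on $d,p,\bar\varepsilon$, such that the following holds whenever $\varepsilon\le\bar\varepsilon$ and $J=J_*(\varepsilon)-\tau$ with $0<\tau\le\tau_0$.

**(b)** Every minimizer has the form $u(x)=U(x_i)$ in each of these cases:

1. $L\ge C_0\tau^{-1/(s-1)}$;
2. $L$ is commensurate (such lengths exist);
3. $p\ge d+2$ and $L>0$ is arbitrary.

In cases 1 and 2, $U$ is nonconstant. A nonconstant $U$ consists of monotone transitions of width at most $C_0$, separated by intervals of length comparable to $\tau^{-1/(s-1)}$ on which $U\in\{0,1\}$.

**(c)** If $L$ is commensurate, or if $\varepsilon\le\varepsilon_0(d,p)$, every nonconstant $U$ in (b) satisfies
$$U(x_0+kh+x)=1-U(x_0+kh-x)\qquad(k\in\mathbb Z),$$
where $x_0+h\mathbb Z=\{U=\frac12\}$. For $\varepsilon\le\varepsilon_0$, the optimal period is unique, and so is the optimal profile up to translation.

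Thus the interface width need not be small, the box need not be commensurate, and the exponent may lie in an explicit, dimension-independent range below $d+2$. By (a), the nonconstant minimizers of [DKR, DR2] require $\varepsilon$ to be small relative to $J_c-J$. Read in that sense, those theorems are special cases.

**Corollary.** For $p\ge d+\frac74$, small $J_c-J>0$ and $L\ge C(J_c-J)^{-1/(s-1)}$, every minimizer of the sharp-interface functional is a union of parallel stripes.

The range $d+1<p<d+\frac74$ is not settled here. Sections 2–5 hold for all $p>d+1$.

The proof bounds the energy of each line by the optimal energy density times a truncated local variance (§5). A variance decomposition then shows that the $d$ directions cannot all gain energy at the same place (§6).

## 2. Reduction to lines

For a scale $a>0$, chosen in §3, put $\sigma(x)=2u(x/a)-1$ and rename $aL$ as $L$. Set

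$$\alpha=a\varepsilon,\qquad c_p=\frac{2^{d-1}}{\Gamma(p)},\qquad \mathsf J=\frac{a^{1-s}J}{c_p},\qquad v(r)=\frac{1-r^2}2,$$
$$\mu(dt)=t^{s-1}e^{-at}dt,\qquad \phi_t(k)=\frac{t^2}{t^2+k^2},\qquad y_t=1-\phi_t .$$

Spatial integrals and $L^2$ norms are over one period. Write $\Delta_zg=g(\cdot+z)-g$. For a Fourier multiplier $m$, write $\langle m\rangle=\int g\,m(D)g$, where $g$ is the function under discussion.

Since $K(z)=\Gamma(p)^{-1}\int_0^\infty t^{p-1}e^{-t-t\|z\|_1}dt$, the functional $\mathcal F$ is a positive multiple of

$$\mathcal G(\sigma)=\frac{3\mathsf J}4\int\Big(\alpha\|\nabla\sigma\|_1^2+\frac{v(\sigma)^2}\alpha\Big)-\int\Big\langle1-\prod_i\phi_t(k_i)\Big\rangle\,d\mu .$$

Let $f(r,q)=\frac32v(r)q+\frac34\alpha(q-v(r)/\alpha)_+^2$. This is convex in $q\ge0$ and vanishes at $q=0$, so it is superadditive. Also
$$\tfrac34\alpha q^2\le f\le\tfrac34(\alpha q^2+v^2/\alpha),$$
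with equality on the right exactly when $q\ge v/\alpha$.

For a periodic $H^1$ function $g:\mathbb R\to[-1,1]$ define $\mathcal E=\mathsf J\mathcal M-\mathcal N$, where

$$\mathcal M(g)=\int f(g,|g'|),\qquad \mathcal N(g)=\int\langle y_t\rangle d\mu=\int_0^\infty\kappa(z)\|\Delta_zg\|^2dz,\qquad \kappa(z)=\frac{\Gamma(s+1)}{2(z+a)^{s+1}} .$$

For $0\le y\le1$ put

$$\Phi(y)=\sum_iy(k_i)-1+\prod_i(1-y(k_i))=\sum_{i\ge2}y(k_i)\Big(1-\prod_{j<i}(1-y(k_j))\Big),\tag{1}$$

and let $G(t)=\langle\Phi(y_t)\rangle\ge0$. Superadditivity gives

$$\mathcal G(\sigma)\ge\sum_i\int\mathcal E(\sigma(\cdot,x_i^\perp))\,dx_i^\perp+\int G\,d\mu .\tag{2}$$

Let $Le_L\le0$ be the minimum of $\mathcal E$ over $L$-periodic functions, which exists by the direct method. Let $e_*=\inf_Le_L$.

## 3. Single transitions

A *profile* is a measurable function $\xi:(-1,1)\to(0,\infty]$, representing the inverse slope at each level. Put $S=\{\xi<\infty\}$ and $\lambda=|S|/2$, and call $\xi$ *full* if $\lambda=1$. Define

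$$\mathcal M(\xi)=\int_S\xi f(r,1/\xi)\,dr,\qquad n(\xi)=\frac32\int_Sv,\qquad D_\xi(z)=2\iint_{r<r'}\Big(z-\int_r^{r'}\xi\Big)_+dr\,dr' .$$

Set $\mathcal N(\xi)=\int_0^\infty\kappa D_\xi$ and $\mathcal E(\xi)=\mathsf J\mathcal M(\xi)-\mathcal N(\xi)$. Then
$$n\le\mathcal M,\qquad \mathcal N\le2\Gamma(s-1)a^{1-s}\lambda^2 .$$

Replacing a full profile by $\xi\wedge(\alpha/v)$ preserves $\mathcal M$ and does not decrease $D_\xi$. The result describes a monotone transition whose original local energy is $\mathcal M(\xi)$. Hence, at $a=1$, we have $J_*=c_p\sup_{\rm full}\mathcal N/\mathcal M$.

For a function $g$, put $n(g)=\frac32\int v(g)|g'|$. A *crossing* of $[r,r']$ is a minimal interval on which $g$ takes both values $r$ and $r'$.

**Lemma 1.** Let $g$ be an $H^1$ function on a circle or compact interval. Let $\xi_1(r)\le\xi_2(r)\le\cdots$ be the values of $1/|g'|$ on $g^{-1}(r)$, continued by $\infty$. Then $\mathcal M(g)=\sum\mathcal M(\xi_m)$ and $n(g)=\sum n(\xi_m)$. Summing over crossings $I$ of $[r,r']$,

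$$\sum_I(z-|I|)_+\le\sum_m\Big(z-\int_r^{r'}\xi_m\Big)_+ .\tag{3}$$

On a circle,

$$\|\Delta_zg\|^2\le2\iint_{r<r'}\sum_I(z-|I|)_+\le\sum_mD_{\xi_m}(z).\tag{4}$$

*Proof.* The identities follow from the area formula. The same formula shows that any $N$ crossings, which have disjoint interiors, have total length at least $\sum_{m\le N}\int_r^{r'}\xi_m$. Apply this to the crossings shorter than $z$ to get (3).

For (4), note that $|\Delta_zg(x)|^2$ is twice the measure of the pairs $r<r'$ lying between $g(x)$ and $g(x+z)$. For each such pair, $[x,x+z]$ contains a crossing. ∎

**Lemma 2.** If $\lambda>0$, then $n(\xi)\ge\lambda^2$, and there is a full profile $\hat\xi$ with
$$D_\xi\le\lambda^2D_{\hat\xi},\qquad \mathcal M(\xi)\ge\lambda^2\mathcal M(\hat\xi).$$
If $\mathcal M(\xi)\le A\lambda^2$, then $\mathcal M(\xi)\ge\lambda^2\big(\mathcal M(\hat\xi)+c_A(1-\lambda)\big)$ with $c_A>0$.

*Proof.* For $r\in S$ put $\hat r=-1+|S\cap(-1,r)|/\lambda$ and $\hat\xi(\hat r)=\lambda\xi(r)$. The bound on $D_\xi$ follows by changing variables. The two numbers $(1\pm r)-\lambda(1\pm\hat r)$ are nonnegative and have sum $2(1-\lambda)$. Therefore

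$$v(r)/\lambda\ge \lambda v(\hat r)+(1-\lambda)(1-|\hat r|)=v(\hat r)+\tfrac12(1-\lambda)(1-|\hat r|)^2 .$$

This gives $n\ge\lambda^2$. Write $\mathfrak m(\xi,v)$ for the integrand of $\mathcal M$. Then
$$\mathcal M(\xi)=\lambda^2\int\mathfrak m(\hat\xi,v(r)/\lambda)\,d\hat r,\qquad \partial_v\mathfrak m=\tfrac32\min(1,\xi v/\alpha).$$
This proves $\mathcal M(\xi)\ge\lambda^2\mathcal M(\hat\xi)$. Finally, $\mathfrak m\ge\frac34\alpha/\xi$, so $\mathcal M(\hat\xi)\le A$ forces $\hat\xi\ge\alpha/(3A)$ on at least half of $[-\frac12,\frac12]$. This gives the improvement. ∎

**Proof of (a).** Take $a=1$ and note that $J_c=2c_p\Gamma(s-1)$. The profile $\varepsilon/v$ shows that $J_*\ge c(\bar\varepsilon)>0$ and $\liminf_{\varepsilon\to0}J_*\ge J_c$.

Full profiles satisfy $\mathcal M\ge1$ and, by Cauchy–Schwarz, $\int_r^{r'}\xi\ge\frac34\varepsilon(r'-r)^2/\mathcal M$. Considering $\mathcal M\le2$ and $\mathcal M>2$ separately gives $J_*<J_c$.

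If $J\ge J_*$, Lemma 2 gives $\mathcal E(\xi)\ge0$ for every profile. For nonconstant periodic $g$, (4) is strict for large $z$, so $\mathcal E(g)>0$. By (2), minimizers are constant, hence equal to $0$ or $1$. ∎

**Choice of scale.** Put
$$\nu(dt)=t^{s-1}\operatorname{sech}^2t\,dt,\qquad E=\nu((0,\infty)),\qquad \gamma=\frac{2sE}{s-1}.$$
Let $J=J_*-\tau$ with $\tau$ small. At $a=1$, a full profile of negative energy has $1\le\mathcal M\le C$, so $-\inf_{\rm full}\mathcal E\asymp\tau$. This infimum scales like $a^{1-s}$. Choose $a$ so that

$$\inf_{\rm full}\mathcal E=-\gamma .$$

Then $a\asymp\tau^{1/(s-1)}$. From now on, $a$ is small and $o(1)$ refers to $a\to0$. All estimates are uniform in $\varepsilon\le\bar\varepsilon$, in $L$, and in the functions considered. Constants $c,C$ may depend on auxiliary parameters that have already been fixed.

**Lemma 3.** Fix $R\ge0$. Define $\mathcal N_R$ by restricting $\mu$ to $t>R$, and let $\gamma_R=2R^{s-1}/(s-1)-\gamma$. Every profile satisfies
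$$\mathsf J\mathcal M-\mathcal N_R\ge(\gamma_R-o(1))\,n .$$
Moreover, $\mathcal E(\xi)\ge0$ if $\lambda\le\frac12$.

*Proof.* For a full profile we may assume $\xi\le\alpha/v$. Then $D_\xi(z)\to4z$, uniformly in $\xi$, so $\mathcal N-\mathcal N_R\to\int_0^R2t^{s-2}dt$. This proves the bound for full profiles.

In general, fix $A$ large. If $\mathcal M\ge A\lambda^2$, the left side is at least $\mathsf Jn/2$. Otherwise, Lemma 2 bounds it below by
$$\lambda^2\big(\gamma_R-o(1)+c\mathsf J(1-\lambda)\big).$$
In this case $\lambda^2\le n\le\min(A\lambda^2,1)$, so $|n-\lambda^2|\le C\lambda^2(1-\lambda)$. Both claims follow because $\mathsf J\to\infty$. ∎

For $\zeta\in(0,\infty]$, let $\mathcal N^\zeta$ be the part of $\mathcal N$ with $z<\zeta$. Thus
$$\mathcal N^\zeta(\xi)=2\iint_{r<r'}V\Big(\int_r^{r'}\xi\Big),\qquad V(\ell)=\int_0^\zeta\kappa(z)(z-\ell)_+dz .$$

**Lemma 4.** There are constants $C_*,\delta_1>0$ with the following property. Put
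$$\xi_0=\min\{\alpha/v,\ C_*a\sqrt\varepsilon\,v^{-3/5}\},\qquad \bar\xi=\xi\wedge\xi_0 .$$
If $v\le\delta_1$ off $S$, then for fixed $\zeta$ and small $a$,
$$\mathsf J\big(\mathcal M(\bar\xi)-\mathcal M(\xi)\big)\le\tfrac12\big(\mathcal N^\zeta(\bar\xi)-\mathcal N^\zeta(\xi)\big).$$

Note that $\int\xi_0\le Ca$, so $\bar\xi$ describes a transition of width at most $Ca$.

*Proof.* Put $\xi'=\xi\wedge(\alpha/v)$. The left side is at most

$$CC_*^{-2}a^{-s}\int v^{6/5}(\xi'-\bar\xi)+Ca^{1-s}\int_{S^c}v .\tag{5}$$

Take $-\frac12<r<0<r'$, and put $\ell=\int_r^{r'}\bar\xi$ and $\rho=\int_{(2r'-1)_+}^{r'}(\xi'-\bar\xi)$. Then $\rho\le Ca$, and
$$\ell+\rho=o(1),\qquad \ell+\rho\le\int_r^{r'}\xi'\le Ca\log(2/v(r')).$$
Consequently, with $c$ independent of $C_*$ and $\zeta$,
$$V(\ell)-V\Big(\int_r^{r'}\xi\Big)\ge|V'(\ell+\rho)|\,\rho\ge ca^{-s}v(r')^{1/5}\rho .$$
For almost every $r'\notin S$, the left side equals $V(\ell)\ge ca^{1-s}v(r')^{1/5}$.

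Integrate in $r,r'$, and argue symmetrically for negative levels. The gain in $\mathcal N^\zeta$ is at least
$$ca^{-s}\int v^{6/5}(\xi'-\bar\xi)+ca^{1-s}\int_{S^c}v^{1/5}.$$
This dominates twice (5) if $C_*$ is large and $\delta_1$ is small. ∎

## 4. The one-dimensional problem

### An approximate lower bound

Let $\Omega(r)=(3r-r^3)/2$, so that $n(g)$ is half the total variation of $\Omega(g)$. We use the pseudometric
$$\mathsf d(r,r')=\operatorname{dist}(\Omega(r)-\Omega(r'),2\mathbb Z).$$
Write $\Delta=|r-r'|$ and $O=|\Omega(r)-\Omega(r')|$. Direct calculation (compare [DKR, Remark 4.1]) gives
$$\Delta^2(3-\Delta)\le2O\le3\Delta,\qquad \tfrac14(2-\Delta)^2\le2-O\le\tfrac32(2-\Delta).$$
Hence

$$\Delta^2\le2O,\qquad O\le\mathsf d+3\Delta^2,\qquad \operatorname{dist}(\Delta,2\mathbb Z)^2\le4\mathsf d\le9(2O-\Delta^2).\tag{6}$$

Define
$$\mathcal S(z)=4zn(g)-\|\Delta_zg\|^2,\qquad \mathcal D(z)=\int\mathsf d(g(x),g(x+z))\,dx .$$
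The function $\mathcal D$ is even and subadditive, and $\mathcal D\le\frac94\mathcal S$ for $z>0$.

Put $Y_t(k)=1-\phi_t(k)\cos^2k$ and $w_t(z)=t\sinh(t(2-z))/(2\cosh^2t)$. Integration gives

$$y_t(k)=\operatorname{sech}^2t\;Y_t(k)+\int_0^2w_t(z)(1-\cos kz)\,dz,\qquad \int_0^2zw_t\,dz=\frac{\tanh t}t-\operatorname{sech}^2t .\tag{7}$$

Up to normalization, $w_t$ is the one-dimensional comparison kernel of [Re].

Let $X_t$ be a uniform random sign plus an independent variable with density $\frac t\pi K_0(t|x|)$, where $K_0$ is the modified Bessel function. The latter variable has characteristic function $\sqrt{\phi_t}$ and exponential tails. With $X_t'$ an independent copy of $X_t$,

$$\langle Y_t\rangle=\tfrac12\mathbb E\|\Delta_{X_t-X_t'}g\|^2\le L,\qquad \int(1+\mathbb E|X_t|)\,d\nu<\infty .\tag{8}$$

**Lemma 5.** There is $R=R(a)\to\infty$ such that, with $\Sigma=\int_{1/R}^1z^{-1-s}\mathcal S(z)\,dz$,

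$$\mathcal E(g)\ge-\int\langle Y_t\rangle d\nu-o(1)\langle Y_1\rangle+c\Sigma,\tag{9}$$
$$n(g)\le C(\Sigma+\langle Y_1\rangle),\qquad \mathcal D(z)\le o(1)(1+|z|)\Sigma .\tag{10}$$

Moreover, $e_*=-E+o(1)$.

*Proof.* Averaging the definition of $\mathcal S$ over $[\frac12,1]$ gives the bound on $n$. Subadditivity gives
$$\mathcal D(z)\le C(1+R|z|)R\int_{1/R}^{2/R}\mathcal D\le C(1+|z|)R^{1-s}\Sigma .$$

Lemmas 1 and 3 give $\mathcal E(g)\ge(\gamma_R-o(1))n-\int_0^Rt^{s-1}\langle y_t\rangle dt$. This remains true if $R\to\infty$ slowly enough. Insert (7) and use
$$\gamma=2\int_0^\infty t^{s-1}\Big(\frac{1-\tanh t}t+\operatorname{sech}^2t\Big)dt .$$
The result is
$$\mathcal E(g)\ge-\int\langle Y_t\rangle d\nu-o(1)n+\frac12\int_0^R\int_0^2t^{s-1}w_t(z)\mathcal S(z)\,dz\,dt .$$
Since $w_t(z)\ge ct$ when $z\le1$ and $\frac12\le tz\le1$, (9) follows. In particular, $e_*\ge-E-o(1)$.

Conversely, Lemma 4 provides a profile $\xi\le\xi_0$ of energy $-\gamma+o(1)$. Alternate it with its mirror image at spacing $2$. The resulting $g$ has $\|\Delta_zg\|^2=2D_\xi(z)$ for $z\le1$. It converges to the square wave of period $4$, for which $\langle y_t\rangle=4\tanh t/t$. Dominated convergence for $z\ge1$ gives
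$$\mathcal E(g)\to-2\gamma+4\int_0^\infty t^{s-2}(1-\tanh t)\,dt=-4E .\qquad∎$$

### Bracketing and compactness

If $g$ vanishes at the ends of an arc $I$, let $g_I$ be its odd $2|I|$-periodic extension, and put $\mathcal E_I=\frac12\mathcal E(g_I)$. For disjoint such arcs covering $\{g\ne0\}$,

$$\mathcal E(g)\ge\sum_I\mathcal E_I,\qquad \mathcal E_I\ge e_*|I| .\tag{11}$$

This is a form of the chessboard estimate of [GLL]. To prove it, restrict the maximum in
$$\langle\phi_t\rangle=\max_\psi\int(2g\psi-\psi^2-t^{-2}\psi'^2)$$
to functions vanishing outside the open arcs.

Equality in the first inequality of (11) forces $\phi_t(D)g$ to vanish at each endpoint for almost every $t$. By uniqueness of Laplace transforms, $g$ is then odd about each endpoint.

We record two consequences of (6) and (8)–(10).

* **(A)** If $\operatorname{osc}\Omega(g)\le1$, then $\|\Delta_zg\|^2\le2\mathcal D(z)$, and so $\mathcal E(g)\ge c\,n(g)$.
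* **(B)** If $g$ has one sign on $I$, then $g_I$ satisfies $\|\Delta_zg_I\|^2\le2\mathcal D(z)+8|z|$, and so $\mathcal E_I\ge-C$.

**Lemma 6.** Let $a\to0$, and let $g=g_a$ be nonconstant, with period $L\le A$ and $\mathcal E(g)\le0$. Then $L\ge c$. Along a subsequence, $g$ converges in $L^1_{\rm loc}$ to a nonconstant periodic function $\chi$ with values $\pm1$. Its jumps are $c_A$-separated, and $n(g)$ converges to their number per period.

*Proof.* Lemma 5 gives $\Sigma+n\le CL$, and (A) gives $n\ge1$. Compactness in $BV$ for $\Omega(g)$ yields a limit $\chi$. By (10) it has $\mathcal D\equiv0$, so it is constant or takes only the values $\pm1$. By Fatou's lemma,
$$\int_0^1z^{-1-s}\big(4z\lim n-\|\Delta_z\chi\|^2\big)dz\le CA .$$
Thus $\lim n$ is the number of jumps, which is therefore positive. Two consecutive jumps at distance $h$ make the bracket at least $8(z-h)_+$. Hence $h\ge c_A$. ∎

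### Minimizers

**Proposition 7.** The infimum $e_*$ is attained, and $e_L-e_*\le CL^{-2}$ for $L\ge1$. Every nonconstant minimizer of $\mathcal E$ consists of monotone transitions with profiles at most $\xi_0$, separated by intervals of length in $[c,C]$ on which $g=\pm1$.

Such a minimizer satisfies $|g'|\ge v(g)/\alpha$, so replacing the original local energy by $f$ loses nothing on it. The same is true of the constants $\pm1$. Thus

$$\min\mathcal G\le e_LL^d .\tag{12}$$

*Proof.* **Step 1: dependence on $L$.** Apply (11) to the arcs of constant sign. By (A), (B) and Lemma 6, $e_*=\inf_{c\le L\le C}e_L$. The direct method gives a minimizing length $L_*$.

Suppose that $g$ has a maximum at $0$, and put $\varphi=\max g-g$ on $[0,L]$. Extending $\varphi$ by zero to a period $L'\ge L$ preserves $\mathcal M$ and gives

$$\mathcal N=2\|\varphi\|^2\int_0^\infty\kappa-\sum_{k\in\mathbb Z}\iint\varphi(x)\varphi(y)\,\kappa(|x-y+kL'|)\,dx\,dy .\tag{13}$$

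This is nondecreasing in $L'$. Hence $Le_L$ is nonincreasing, and $Le_L\le Le_*+C$.

**Step 2: coarse shape.** Let $g$ be a nonconstant minimizer. By (11) and Step 1, every arc between zeros has $\mathcal E_I\le e_*|I|+C$. By (A) and (B), every point is therefore within distance $C$ of a zero. Also $\mathcal E_I<0$ once $|I|\ge C$.

Apply Lemma 6 to $g$ when $L$ is bounded. Otherwise apply it to $g_I$, for an arc of large bounded length around any given point. The variation of $\Omega(g)$ concentrates at the limiting jumps, with mass $2+o(1)$ at each. So for every fixed small $\delta>0$ the following statements hold, uniformly along the circle, when $a$ is small.

* The crossings $I_j$ of $[-1+\delta,1-\delta]$ have consecutive distances in $[4\zeta,C]$, where $\zeta>0$ and $C$ do not depend on $\delta$.
* Each $I_j$ lies in a crossing of $[-1+\frac\delta2,1-\frac\delta2]$ of length $o(1)$.
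* We have $|g|\ge1-2\delta$ off $\bigcup I_j$.
* If $m_j$ maximizes $|g|$ between $I_j$ and $I_{j+1}$, and $A_j=[m_{j-1},m_j]$, then $|g(m_j)|=1-o(1)$ and $n(g|_{A_j})=1+o(1)$.

**Step 3: a competitor.** Let $\xi_m^j$ be the profiles of $g|_{A_j}$. Lemma 4 applies to $\xi_1^j$. The others have $\lambda=o(1)$, so their energy is nonnegative by Lemma 3.

Choose a zero $x_j\in I_j$. Let $\bar g$ make a transition through $x_j$, in the same direction as $g$, with profile $\bar\xi^j=\xi_1^j\wedge\xi_0$. Let $\bar g=\pm1$ elsewhere. On $A_j$ this transition is at least as fast as $g$ at every level. Since the $m_j$ are extrema, $\bar g-g$ has the sign of $g$ off $\bigcup I_j$.

A crossing shorter than $\zeta$ cannot contain an $m_j$ in its interior. Define
$$Q_j=\mathcal N^\zeta(\bar\xi^j)+\sum_{m\ge2}\mathcal N^\zeta(\xi^j_m)-2\iint_{r<r'}\sum_{I\subset A_j}V(|I|).$$
By (3), each pair of levels contributes nonnegatively to $Q_j$, and $Q_j\ge\mathcal N^\zeta(\bar\xi^j)-\mathcal N^\zeta(\xi_1^j)$. Lemmas 1 and 4 now give

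$$(\mathsf J\mathcal M-\mathcal N^\zeta)(g)-(\mathsf J\mathcal M-\mathcal N^\zeta)(\bar g)\ge\tfrac12\sum_jQ_j .\tag{14}$$

Consider an upward transition, and take $-r,r'\in(1-\delta,1-\frac\delta2)$. There is exactly one crossing $I\subset A_j$ of $[r,r']$. It contains $I_j$ and has length $o(1)$. Put $\rho=|I|-\int_r^{r'}\bar\xi^j$.

On $I$, the function $x-x_j-\int_0^{g(x)}\bar\xi^j$ is nondecreasing, vanishes at $x_j$, and has oscillation $\rho$. Hence $\bar g(x-\rho)\le g(x)\le\bar g(x+\rho)$ there, and $\int_{I_j}|g-\bar g|\le4\rho$. Since $|V'(|I|)|\to\infty$, these pairs of levels give
$$Q_j\ge M_a\int_{I_j}|g-\bar g|,\qquad M_a\to\infty .$$

The remaining part $\mathcal N-\mathcal N^\zeta$ is convex. Passing from $g$ to $\bar g$ increases it by at least $\int F(\bar g-g)$, where
$$F(x)=2\int_{|z|>\zeta}\kappa(|z|)\big(g(x)-g(x+z)\big)dz .$$
Here $|F|\le C$. Off $\bigcup I_j$ we have $F\operatorname{sign}g\ge c-C\delta$, because an interval of the opposite phase lies within distance $C$. For $\delta$ small, combining this with (14) yields
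$$\mathcal E(g)-\mathcal E(\bar g)\ge c\int|g-\bar g| .$$
Thus $g=\bar g$.

**Step 4: the quadratic bound.** For the optimal function of period $L_*$, $\varphi$ vanishes on an interval of length $c$. So (13) applies for $|L'-L_*|\le c/2$, and its first two derivatives in $L'$ are bounded uniformly in $a$. The energy density of this family is minimal at $L_*$, so $e_{L'}\le e_*+C(L'-L_*)^2$. Finally use $e_L\le e_{L/k}$, with $k$ the integer nearest to $L/L_*$. ∎

**Proposition 8.** Suppose that $e_L=e_*$ or $\varepsilon\le\varepsilon_0(d,p)$. Then every nonconstant minimizer of $\mathcal E$ is odd about each of its zeros. For $\varepsilon\le\varepsilon_0$, the function attaining $e_*$ is unique up to translation.

*Proof.* If $e_L=e_*$, equality holds in (11), which gives the symmetry.

For the other case take $\bar\varepsilon=1$. By Proposition 7, an arc between consecutive zeros is described by its length $h\in[c,C]$ and two half-profiles $\xi^\pm\le\xi_0$ on $(0,1)$. Extend these evenly, and put
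$$Z^\pm(r)=\int_0^r\xi^\pm,\qquad M^\pm=\int_0^1\cosh(tZ^\pm(r))\,dr .$$
Use $\langle y_t\rangle=\frac1{2t}\int_{\rm period}\int_{\mathbb R}g'(x)g'(y)e^{-t|x-y|}dy\,dx$ and sum a geometric series. This gives

$$\mathcal E_I=\frac{\mathcal E(\xi^+)+\mathcal E(\xi^-)}2+\int\frac2t\Big[\frac{2M^+M^-}{e^{th}+1}-\frac{(M^+-M^-)^2}{e^{2th}-1}\Big]d\mu .$$

Differentiate twice along a segment in $(h,\xi^+,\xi^-)$. Put $W=\sum_\pm\int(\dot\xi^\pm)^2/(\xi^\pm)^3$. The Minkowski and Cauchy–Schwarz inequalities give
$$\|\dot Z^\pm\|_2^2\le CW\int v\xi_0^3\le Ca^3\varepsilon^{3/2}W .$$
The three kinds of terms contribute as follows.

* The local terms contribute at least $ca^{2-s}\varepsilon W$.
* The terms $-\mathcal N(\xi^\pm)$ contribute at least $-Ca^{-1-s}\sum\|\dot Z^\pm\|_2^2$, since $V''=\kappa\le Ca^{-1-s}$.
* The last integral contributes at least $c\dot h^2-C\sum\|\dot Z^\pm\|_2^2$, since $|Z^\pm|\le Ca$ and $h\mapsto(e^{th}+1)^{-1}$ is strictly convex.

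So $\mathcal E_I$ is strictly convex when $\varepsilon$ is small.

Average the data of all arcs of a minimizer together with their mirror images. The averaged arc generates an $L$-periodic competitor. By (11) and strict convexity, all arcs have the same data and are symmetric. Finally, the nonnegative strictly convex function $\mathcal E_I-e_*h$ has at most one zero. ∎

## 5. An exact inequality on each line

Define
$$\theta_t(x)=\operatorname{Var}g(x+X_t),\qquad b_t(x)=\mathbb E\,\mathsf d\big(g(x+X_t),g(x+X_t')\big).$$
Then $\int\theta_t=\langle Y_t\rangle$.

Fix $T\ge3$, $0<\eta\le T^{-2}$, $0<t_0\le\frac12$ and $\Lambda>0$. The functions $\theta_t(x)$ and $b_t(x)$ have a modulus of continuity on $\mathbb R\times[t_0,T]$ that is independent of $g$. Let $\pi$ be the probability measure obtained from $\nu/E$ by moving all mass outside $[t_0,T]$ to the point $T$. Put

$$\mathcal T_g(x)=\int\min\{1,\ (1+\eta t^2)\theta_t(x)-\Lambda b_t(x)\}\,\pi(dt).$$

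**Proposition 9.** Let $t_0$ be small in terms of $T$ and $\eta$. For every $\Lambda$ there is $L_0$ such that, for small $a$, all $L\ge L_0$ and all $L$-periodic $g$,
$$\mathcal E(g)\ge e_L\int\mathcal T_g .$$

*Proof.* **Step 1: small values of $t$.** Put $\psi=\theta_T(1-\theta_T)+b_T$. We claim that

$$\int\theta_t\le\int\theta_T+\frac{C_T}t\int\psi\qquad(t\le1).\tag{15}$$

Off $A=\{\theta_T<\frac12\}$ we have $\theta_t\le1\le\theta_T+2\psi$. On $A$ use $\theta_t\le\mathbb E|\Delta_{X_t}g|^2$. It then suffices to show that
$$\int_A|\Delta_zg|^2\le C_T(1+|z|)\int\psi .$$

If $x\in A$ and the segment from $x$ to $x+z$ leaves $A$, equicontinuity gives $\int_{|y-x|\le|z|+1}\psi\ge c$. This handles such $x$.

For the other $x$, use $|\Delta_zg|^2\le2|\Delta_z\Omega(g)|$ and split the segment into at most $C(1+|z|)$ short equal steps $z'$. By equicontinuity, $\theta_T\le\frac34$ on a fixed neighbourhood of $A$. Also, the density of $X_T$ is bounded below near $0$. Averaging over an intermediate point and using (6), we obtain
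$$\int_A|\Delta_{z'}\Omega(g)|\le C\int_{\{\theta_T\le3/4\}}\mathbb E\big|\Omega(g(x+X_T))-\Omega(g(x+X'_T))\big|\,dx\le C\int\psi .$$
This proves (15).

Define $\mathcal T'$ like $\mathcal T$, with $(\eta,\Lambda)$ replaced by $(\eta/2,2\Lambda)$, and put $\omega=\int(\theta_t+b_t)\,d\pi$. We have $Y_t\le Y_T$ for $t\ge T$, and
$$\min\{1,(1+\eta')\theta\}\ge\theta+\eta'\theta(1-\theta)\qquad(0\le\eta',\theta\le1).$$
For small $t_0$, this gain at the atom $T$ absorbs the error $C_Tt_0^{s-1}\int\theta_T(1-\theta_T)$ arising from (15). The integrals of the $b_t$, $t\in[t_0,T]$, are $o(1)\Sigma$ by (10). So Lemma 5 gives, on every circle,

$$\mathcal E(g)\ge e_*\int(\mathcal T'+\beta\omega),\qquad 0\le\beta=o(1).\tag{16}$$

**Step 2: strict gain.** Let $\mathcal C=\{\mathcal T<1\}$. We claim that

$$\mathcal T-\mathcal T'\ge c\,\omega\quad\text{on }\overline{\mathcal C}.\tag{17}$$

Take $x\in\mathcal C$. The claim is clear if $(1+\eta t^2)\theta_t-\Lambda b_t\le1$ for all $t\in[t_0,T]$. Otherwise this expression equals $1$ at some $t$. There $\theta_t\ge\frac12$, and nearby values of $t$ contribute a fixed positive amount. This proves (17).

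Off $\mathcal C$, all $\theta_t$ with $t\in[t_0,T]$ are at least $\frac12$. In particular, $\mathcal T-\mathcal T'\ge c$ on $\partial\mathcal C$. Also, every point outside $\mathcal C$ is within distance $C$ of a zero of $g$, since a variable with values in $[0,1]$ has variance at most $\frac14$.

If $\mathcal C$ is empty, the proposition is the definition of $e_L$. If $\mathcal C$ is the whole circle, it follows from (16), (17) and $e_L-e_*\le CL^{-2}$. Assume that neither holds.

**Step 3: localization.** Fix a large $\ell$. Cut the circle at all zeros of $g$ at distance at least $\ell$ from $\mathcal C$. Let $B$ be one of the finitely many resulting arcs that meet $\mathcal C$. If there are no cuts, take $B$ to be the circle, with $g_B=g$ and $\mathcal E_B=\mathcal E(g)$.

Let $\mathcal C'$ be the unit neighbourhood of $\mathcal C$, and put $Q=\int_{B\cap\mathcal C'}(\mathcal T-\mathcal T')$. Every point of $B\setminus\mathcal C$ is within distance $3\ell$ of $B\cap\partial\mathcal C$, which is nonempty. Step 2 and equicontinuity therefore give
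$$Q\ge c\Big(1+\frac{|B\setminus\mathcal C|}\ell+\int_{B\cap\mathcal C}\omega\Big).$$

On $B\cap\mathcal C'$, replacing $g$ by $g_B$ changes the integrals of $\mathcal T'$ and $\omega$ by at most $Ce^{-c\ell}$. On $B\setminus\mathcal C'$ we have $\mathcal T'_{g_B}\le1=\mathcal T_g$. Hence
$$\int_B(\mathcal T'_{g_B}+\beta\omega_{g_B})\le\int_B\mathcal T_g-Q+2\beta|B\setminus\mathcal C|+\beta\int_{B\cap\mathcal C}\omega+Ce^{-c\ell}.$$
Choose first $\ell$ large and then $a$ small. The right side is at most $\int_B\mathcal T_g-c$. Applying (16) to $g_B$ gives $\mathcal E_B\ge e_*\int_B\mathcal T_g+c$.

On the remaining arcs $\mathcal T_g=1$. So (11) gives $\mathcal E(g)\ge e_*\int\mathcal T_g+c$. This suffices, since $\mathcal T_g\le1$ and $L(e_L-e_*)\le C/L$. ∎

## 6. Competition between directions

Let $\sigma$ be a $[-1,1]$-valued function of $d$ independent random variables. Let $\sigma^{(j)}$ be its value after resampling the $j$-th variable. Conditionally on the other variables, let $\theta_j$ be the variance of $\sigma$ and let $b_j$ be the mean of $\mathsf d(\sigma,\sigma^{(j)})$. Put
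$$P_j=\mathbb P\big(|\sigma-\sigma^{(j)}|\ge\tfrac32\big),\qquad \Psi=\sum_j\mathbb E\theta_j-\operatorname{Var}\sigma .$$
By (6), $\mathbb E\theta_j\le2P_j+18\,\mathbb Eb_j$.

**Lemma 10.** There is $C=C(d)$ such that $P_iP_j\le C\Psi$ for $i\ne j$. Moreover, for $\eta\le1$ and $\Lambda\ge C$,
$$\sum_j\mathbb E\min\{1,(1+\eta)\theta_j-\Lambda b_j\}\le1+(1+C\sqrt\eta)\Psi-(\Lambda-C)\min_i\sum_{j\ne i}\mathbb Eb_j .$$

The first assertion is an elementary relative of the Friedgut–Kalai–Naor theorem [FKN].

*Proof.* Let $\sigma_0$ be the orthogonal projection of $\sigma$ onto sums of functions of one variable. The Hoeffding decomposition $\sigma=\sum_S\sigma_S$ gives
$$\Psi=\sum_S(|S|-1)_+\|\sigma_S\|_2^2\ge\|\sigma-\sigma_0\|_2^2 .$$
Thus the event $|\sigma_0-\sigma_0^{(j)}|\ge\frac54$ has probability at least $P_j-C\Psi$. These events are independent for different $j$. If two occur, $\sigma_0$ oscillates by at least $\frac52$ over the four corresponding points. Then $|\sigma-\sigma_0|\ge\frac14$ at one of them. This proves $P_iP_j\le C\Psi$.

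If all $P_j<1/(4d)$, the second assertion follows from the bound on $\mathbb E\theta_j$. Otherwise choose $i$ with $P_i\ge1/(4d)$, so that $\sum_{j\ne i}P_j\le C\Psi$. The left side is at most

$$\sum_j\mathbb E\theta_j+\mathbb E\min\{1-\theta_i,\eta\}+\sum_{j\ne i}\mathbb E(\eta\theta_j-\Lambda b_j).\tag{18}$$

Let $m$ be the average of $\sigma$ in the $i$-th variable. Express $m-\mathbb E\sigma$ by resampling the other variables one at a time. Split each increment according to whether its modulus is at least $\frac32$. This gives $m=\mathbb E\sigma+W_1+W_2$, where
$$\mathbb E|W_1|\le2\sum_{j\ne i}P_j,\qquad \mathbb EW_2=0,\qquad \mathbb EW_2^2\le C\sum_{j\ne i}\mathbb Eb_j .$$
The function $\min(x^2,\eta)$ is $2\sqrt\eta$-Lipschitz. Hence
$$\mathbb E\min\{1-\theta_i,\eta\}\le\mathbb E(1-\sigma^2)+\mathbb E\min(m^2,\eta)\le1-\operatorname{Var}\sigma+\mathbb EW_2^2+2\sqrt\eta\,\mathbb E|W_1| .$$
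Insert this in (18). ∎

Return to $\sigma$ on the torus. Apply Lemma 10, with $\eta t^2$ in place of $\eta$, to independent coordinates distributed as $x_j+X_t$. The integral of $\Psi$ over $x$ is $\langle\Phi(Y_t)\rangle$. Put
$$\mathcal B=\iint\min_i\sum_{j\ne i}\mathbb Eb_j\;dx\,\pi(dt).$$
For $L\ge L_0$, (2) and Proposition 9 give

$$\mathcal G(\sigma)-e_LL^d\ge\int G\,d\mu-|e_L|\int(1+C\sqrt\eta\,t)\langle\Phi(Y_t)\rangle\,d\pi+|e_L|(\Lambda-C)\mathcal B .\tag{19}$$

It remains to compare the two integrals. By (1), $\Phi$ is increasing. Since $\lambda\mapsto1-\prod_j(1-\lambda y_j)$ is concave on $[0,1]$, we also have

$$y'\le Ay,\quad A\ge1\quad\Longrightarrow\quad\Phi(y')\le A^2\Phi(y).\tag{20}$$

Put $H=\sup_{t_0\le r\le\sqrt3}r^2G(r)$.

**Lemma 11.** For fixed $R_1$ and $\sqrt3\le t\le R_1$,
$$(1-\sqrt3/t)\,H\le2.01\,t^2G(t)+C\mathcal B,$$
where $C$ does not depend on $\Lambda$.

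*Proof.* Let $Z$ have independent coordinates with density $\frac t2e^{-t|z|}$, and put $Z_{<i}=\sum_{j<i}Z_je_j$. By (1),
$$G(t)=\tfrac14\sum_{i\ge2}\mathbb E\|\Delta_{Z_ie_i}\Delta_{Z_{<i}}\sigma\|^2 .$$
For an integer $N$, the mixed difference $\Delta_{Nz}\Delta_{Nz'}\sigma$ has modulus at most $4$. It is a sum of $N^2$ translates $q_l$ of $\Delta_z\Delta_{z'}\sigma$. If all $q_l\in2\mathbb Z$, then
$$\Big(\sum q_l\Big)^2\le4\sum|q_l|\le2\sum q_l^2 .$$
In general,
$$\Big(\sum q_l\Big)^2\le2.01\sum q_l^2+C_N\sum\operatorname{dist}(q_l,2\mathbb Z)^2 .$$
Indeed, this is trivial if the distances have sum at least $1$. Otherwise round each $q_l$ to $2\mathbb Z$; the rounded sum still has modulus at most $4$.

To bound the error, realize $Z$ as the diagonal of a box with opposite corners $x+W$ and $x+W'$, where all coordinates of $W,W'$ are independent with density $\frac t\pi K_0(t|\cdot-1|)$. This density is at most $C$ times that of $X_r$ for $r\in[\frac12,1]$. For any excluded direction $i_0$, each mixed difference is a signed sum of differences along edges not parallel to $e_{i_0}$. Choose $i_0$ optimally for each $x$ and $r$, and use (6). We obtain

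$$G(t/N)\le2.01N^2G(t)+C_N\mathcal B .\tag{21}$$

Now let $t_0\le r\le\sqrt3$, $q=t/r$ and $N=\lfloor q\rfloor$. By monotonicity and (20),
$$G(r)\le G(t/(N+1)),\qquad G(r)\le(q/N)^4G(t/N).$$
The geometric mean of $(N+1)^2$ and $q^4/N^2$ is $q^2(N+1)/N$. So (21) gives
$$\frac N{N+1}\,r^2G(r)\le2.01\,t^2G(t)+C\mathcal B .$$
Finally, $N/(N+1)\ge1-\sqrt3/t$. ∎

**Lemma 12.** For $t\ge t_0$ we have $\langle\Phi(Y_t)\rangle\le C(1+t^{-2})H$, with $C$ absolute. Moreover,
$$\int_{t_0}^\infty\langle\Phi(Y_t)\rangle\,d\nu\le\int_{t_0}^{\sqrt3}t^{s-1}G(t)\,dt+D_sH,$$
where $D_s<\infty$ for $s\ge\frac74$, and $D_s<1.35$ for $\frac74\le s\le2$.

*Proof.* We use
$$Y_t\le(1+t^2)y_t,\qquad Y_t\le(t+t^{-1})y_{\sqrt t}.$$
The first follows from $\sin^2k\le k^2$. For the second, use $\sin^2k\le3k^2/(3+k^2)$ and clear denominators. It remains to check that
$$(1-t+t^2)k^2+t^4-3t^3+3t^2-3t+3\ge0 .$$
This holds because the quartic equals $(t^2-\frac32t)^2+\frac34(t-2)^2$.

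Apply (20), using the first bound for $t\le1$, the second for $1\le t\le3$, and $Y_t\le Y_3$ for $t\ge3$. This gives the first assertion.

The Taylor series of $\cosh$ gives $(1+t^2)^2\operatorname{sech}^2t\le\min(1+t^2,2)$. So the three ranges contribute at most
$$\int_{t_0}^1t^{s-1}G\,dt+\frac Hs,\qquad \int_1^{\sqrt3}4r^{2s-5}G(r)\,dr,\qquad \frac{100}{27}\,\nu((3,\infty))\,H .$$
On $[1,\sqrt3]$ we have $4r^{2s-5}\ge r^{s-1}$, since $3^{9/8}<4$. We may therefore take
$$D_s=\frac1s+\int_1^{\sqrt3}(4r^{2s-7}-r^{s-3})\,dr+\frac{100}{27}\,\nu((3,\infty)).$$

For $s\le2$, the last term is at most $\frac{700}{27}e^{-6}<0.065$. The sum of the other two is convex in $s$. Its values at $s=\frac74$ and $s=2$ are
$$\tfrac47+\tfrac85(1-3^{-5/4})-4(1-3^{-1/8})<1.254,\qquad \tfrac{11}6-\tfrac12\log3<1.285 .\qquad∎$$

## 7. Proof of the theorem and the corollary

**Large boxes.** For $\frac74\le s<2$,
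$$\frac1{2.01}\int_{\sqrt3}^\infty t^{s-3}\Big(1-\frac{\sqrt3}t\Big)dt=\frac{3^{s/2-1}}{2.01\,(2-s)(3-s)}>1.38 .$$
For $s\ge2$ the integral diverges. Hence, for $R_1$ large, Lemma 11 gives
$$\int_{\sqrt3}^{R_1}t^{s-1}G\,dt\ge(D_s+0.03)H-C\mathcal B .$$

Insert this and Lemma 12 in (19), and choose the parameters in the following order.

1. Take $T$ large, and require $\nu((0,t_0))\le\nu((T,\infty))$. The atom of $\pi$ then costs at most $0.01H$.
2. Take $\eta$ small. The factor $C\sqrt\eta\,t$ costs at most $C\sqrt\eta H\le0.01H$, uniformly in $t_0$, because $s>1$.
3. Fix $t_0$ as required in item 1 and Proposition 9.
4. Take $\Lambda$ large enough to absorb $C\mathcal B$, and then fix $L_0$.
5. Take $a$ small. We have $E/2\le|e_L|\le E+o(1)$, and $e^{-at}=1-o(1)$ on $[t_0,R_1]$.

For all $L\ge L_0$ we obtain

$$\mathcal G(\sigma)\ge e_LL^d+c\,(H+\mathcal B).\tag{22}$$

By (12), a minimizer has $\mathcal B=0$. The density of $X_t$ is positive, so there is $i$ such that $\mathsf d$ vanishes along almost every line in each direction $j\ne i$. Almost every slice is continuous, and these slices are therefore constant. Thus $\sigma=g(x_i)$.

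**Commensurate boxes.** These exist by Proposition 7. If $e_L=e_*$, regard a minimizer as $kL$-periodic with $kL\ge L_0$. Since $e_{kL}=e_*$, (12) and (22) again give $\mathcal B=0$.

**Bounded boxes, $s\ge2$.** If $L<c$, Lemma 6 and (2) show that minimizers are constant. So let $c\le L\le L_0$, and let $\sigma$ be a nonconstant minimizer. Define $\theta_j,b_j,P_j,\Psi$ using the uniform measure on the torus, and let $i$ maximize $P_j$.

By Lemma 6, on any nonconstant line with $\mathcal E\le0$, two uniform samples differ by at least $\frac32$ with probability at least some $c_1>0$. We claim that $P_i\ge c_1/d$.

* Suppose that $e_L<0$. If the claim failed, the fractions of lines of negative energy in the $d$ directions would have sum less than $1$. This contradicts (2) and (12).
* Suppose that $e_L=0$. Then (2) forces $G\equiv0$, and $\mathcal E=0$ on almost every line. So $\sigma$ is a sum of functions of one variable. In some direction $j$ all its lines are nonconstant, and $P_j\ge c_1$.

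Put $\mathcal B'=\sum_{j\ne i}\mathbb Eb_j$. Lemma 10 gives $\sum_{j\ne i}\mathbb E\theta_j\le C\Psi+C\mathcal B'$. Also $\Psi\le CG(1)$ by (20), since nonzero frequency components have modulus at least $2\pi/L_0$.

In (2), use $\mathcal E\ge Le_L$ in direction $i$ and Lemma 5 in the other directions. This yields
$$\mathcal G(\sigma)-e_LL^d\ge\int G\,d\mu-CG(1)+M_a\mathcal B',\qquad M_a\to\infty .$$
The proof of Lemma 11 applies with $\mathcal B'$ in place of $\mathcal B$, because the periodized Laplace densities are bounded. Since $s\ge2$, it gives, for large fixed $R_1$,
$$\int G\,d\mu\ge c\log R_1\;G(1)-C(R_1)\mathcal B' .$$
Take $R_1$ large and then $a$ small. By (12), $\mathcal B'=0$, so $\sigma=g(x_i)$.

In all three cases, (12) shows that $g$ minimizes $\mathcal E$. Propositions 7 and 8, together with $a\asymp\tau^{1/(s-1)}$, give the remaining assertions of (b) and (c). ∎

**Proof of the corollary.** As $\varepsilon\to0$, the functionals $\mathcal F$ are equicoercive and $\Gamma$-converge in $L^1$ to the sharp-interface functional [DKR, §2]. Also $\tau\to J_c-J>0$. A recovery sequence for a sharp-interface minimizer is asymptotically minimizing. The constant in (22) is uniform in $\varepsilon$, so $G(1)\to0$ along this sequence.

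The minimizer therefore has no Fourier mode with two nonzero components, and so it is a sum of functions of one variable. Since it takes only two values, it depends on a single variable. ∎
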